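\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dy}[1]{\lfloor #1\rfloor_2}
\newcommand{\dn}{\downarrow}

\begin{document}
\title[Optimal growth of strongly Kreiss bounded operators]{Optimal Growth Bounds for Strongly Kreiss Bounded Operators in Banach Spaces}
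\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a strongly Kreiss bounded operator $T$ on an arbitrary Banach space $X$, we bound $\|T^n\|$, up to a power of $\log n$, by a product $\Psi_X(n)$ of norms of $X$-valued discrete Fourier transforms. For every $X$, the rate $\Psi_X$ is attained on a space with the same Fourier norms. Up to logarithms, its square root is attained on $L^2(\T;X)$. As a consequence, logarithmic growth on $L^2(\T;X)$ characterizes Hilbert spaces.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a nonzero complex Banach space. An operator $T\in\cL(X)$ is \emph{strongly Kreiss bounded with constant $K$} if $\|(\lambda-T)^{-n}\|\le K(|\lambda|-1)^{-n}$ for $|\lambda|>1$ and $n\ge1$. By \cite[Proposition 1.1]{Nev} this is the same as
\begin{equation}\label{eq:SK}
\|\ee^{zT}\|\le K\ee^{|z|},\qquad z\in\C .
\end{equation}
Power bounded operators satisfy \eqref{eq:SK}. However, \eqref{eq:SK} allows $\|T^n\|$ to grow, at a rate which depends on $X$. This raises two questions:
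\begin{enumerate}[(i)]
\item Which feature of $X$ governs this rate, and what is the best bound in terms of it?
\item Which spaces behave as well as Hilbert spaces?
\end{enumerate}

The following estimates are known, where $\beta$ depends on $X$ and $K$.
\begin{itemize}
\item In any Banach space $\|T^n\|=O(\sqrt n)$, and this is sharp \cite{LN}.
\item In a Hilbert space $\|T^n\|=O((\log n)^\beta)$, and arbitrarily large $\beta$ occur \cite[Theorem 4.5, Proposition 4.9]{CCEL}.
\item In $L^p$ one has $\|T^n\|=O(n^{|\frac12-\frac1p|}(\log n)^\beta)$, with a sharp power of $n$ \cite{AC}. For positive $T$ the power of $n$ can be dropped \cite{Arn}.
\item Deng, Lorist and Veraar \cite[Theorem 1.1]{DLV} proved that
\begin{equation}\label{eq:DLV}
\|T^n\|=O\big(n^{\frac12(\frac1{q_0}-\frac1{q_1})}(\log n)^\beta\big)
\end{equation}
if $X$ has upper $\ell^{q_0}(L^p)$- and lower $\ell^{q_1}(L^p)$-decompositions. These hypotheses force $X$ to be a UMD space.
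\end{itemize}
All these bounds lie on the scale $n^\alpha(\log n)^\beta$. We will see that this scale is too coarse, even for UMD spaces.

Call $N$ \emph{dyadic} if $N\in\{1,2,4,\dots\}$. Let $\Phi_X(N)$ be the norm on $\ell^2_N(X)$ of the unitary discrete Fourier transform of order $N$. For dyadic $N$ put
\begin{equation}\label{eq:Theta}
\Theta_X(N):=\min\ \Phi_X(M_1)\cdots\Phi_X(M_J).
\end{equation}
The minimum is over all factorizations $N=M_1\cdots M_J$ into dyadic numbers such that $M_j\le 2M_1\cdots M_{j-1}$ for all $j$. Extend $\Phi_X$ and $\Theta_X$ to $[1,\infty)$ by rounding the argument down to a dyadic number, and set
\[
\Psi_X(n):=\Theta_X(\sqrt n)^2 .
\]
Up to a logarithm, $\Psi_X(n)$ is at most $\big(\Phi_X(n^{1/4})\Phi_X(n^{1/8})\Phi_X(n^{1/16})\cdots\big)^2$.

\begin{theorem}\label{thm:intro}
Let $X$ be a Banach space and $K>1$. There are $C,\beta>0$ such that the following hold.
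\begin{enumerate}[(1)]
\item If $T\in\cL(X)$ is strongly Kreiss bounded with constant $K$, then
\[\|T^n\|\le C\,\Psi_X(n)(\log(n+2))^\beta,\qquad n\ge1.\]
\item There are a Banach space $Y$ with $\Phi_Y=\Phi_X$ and a strongly Kreiss bounded $T\in\cL(Y)$ such that
\[\|T^n\|\ge C^{-1}\Psi_X(n),\qquad n\ge1.\]
\item There is a strongly Kreiss bounded $T$ on $L^2(\T;X)$ with constant $K$ such that
\[\|T^n\|\ge C^{-1}\Psi_X(n)^{1/2}(\log(n+2))^{-\beta},\qquad n\ge1.\]
\end{enumerate}
\end{theorem}

Parts (1) and (2) answer Question (i). Up to the logarithmic factor, $\Psi_X$ is the best bound in terms of $\Phi_X$, for every $X$. Further consequences and complements are:
\begin{itemize}
\item All strongly Kreiss bounded operators on $L^2(\T;X)$ grow at most like powers of $\log n$ if and only if $X$ is isomorphic to a Hilbert space (Corollary \ref{cor:Hilbert}). This answers Question (ii) for the spaces $L^2(\T;X)$.
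\item Either hypothesis of \eqref{eq:DLV} suffices by itself. The exponent in \eqref{eq:DLV} is the mean of $\frac1{q_0}-\frac12$ and $\frac12-\frac1{q_1}$, and it improves to their minimum (Corollary \ref{cor:DLV}).
\item On a certain UMD space the worst growth is $\exp\big((\frac1{\log2}+o(1))(\log\log n)^2\big)$ (Example \ref{ex:loglog}).
\item The power $\frac12$ in (3) can be replaced by $1-o(1)$ if $\Phi_X$ grows polynomially, or is unbounded but grows slowly (Corollary \ref{cor:asymp}). In general it cannot be replaced by any number above $0.99$ (Theorem \ref{thm:Lorentz}).
\end{itemize}
We determine neither the best $\beta$ nor the best power in (3). Our lower bounds do not concern operators on $X$ itself.

The proof of (1) builds on the passage from scale $n$ to scale $\sqrt n$ and on the final duality argument of \cite{CCEL,AC,DLV}. Smooth windows take the place of the Riesz projection, so the UMD property is not needed. The norms $\Phi_X(N)$ and their submultiplicativity are classical, see \cite{Bou,PW}. The lower bounds use triangular operator matrices in the tradition of Foguel \cite{Fog} and, for (2), Hankel forms on a space of Besov type, in the spirit of Peller \cite{Pel}.

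Section \ref{sec:DFT} collects the properties of $\Phi_X$. The main results are proved in Section \ref{sec:main}, and Section \ref{sec:BFS} treats two Banach function spaces. Open problems are listed in Section \ref{sec:open}.

\section{Discrete Fourier Transforms}\label{sec:DFT}
Let $\T=\mathbb R/\Z$ and $e_k(t)=\ee^{2\pi\ii kt}$. We write $\dy s$ for the largest dyadic number not exceeding $s\ge1$.

\subsection{Basic properties}
Fix $p\in(1,\infty)$. For dyadic $N$, let $\Phi_{p,X}(N)$ be the norm on $\ell^p_N(X)$ of
\[
(\cF_Nx)_l:=N^{-1/2}\sum_{k=0}^{N-1}\ee^{-2\pi\ii kl/N}x_k,
\]
and put $\Phi_{p,X}(s):=\Phi_{p,X}(\dy s)$. Thus $\Phi_X=\Phi_{2,X}$. We abbreviate $\Phi=\Phi_{p,X}$, define $\Theta$ and $\Psi$ from $\Phi$ as in the introduction, and set
\[
\Pi(n):=\prod_{j\ge2}\Phi(n^{2^{-j}})^2 .
\]
Since $\Phi=1$ on $[1,2)$, at most $\log_2\log_2n$ factors differ from $1$ when $n\geq 2$.

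\begin{lemma}\label{lem:Phi}
Let $M,N$ be dyadic.
\begin{enumerate}[(1)]
\item $\Phi(N)\le\sqrt N$, and $\Phi_{p',X^*}=\Phi_{p,L^p(\T;X)}=\Phi_{p,X}$.
\item $\Phi(N)\le\Phi(NM)\le\Phi(N)\Phi(M)$.
\item $\|\sum_{k=0}^{N-1}e_kx_k\|_{L^p(\T;X)}\le\Phi(N)N^{\frac12-\frac1p}\|x\|_{\ell^p_N(X)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from the triangle inequality, the symmetry of $\cF_N$ and Fubini's theorem.

(2): Write $k=k_1+Nk_2$ and $l=l_2+Ml_1$. Then $\frac{kl}{NM}\equiv\frac{k_1l_1}N+\frac{k_1l_2}{NM}+\frac{k_2l_2}M$ modulo $1$. So $\cF_{NM}$ is the composition of $\cF_M$ in $k_2$, a unimodular diagonal operator, and $\cF_N$ in $k_1$. This gives the second inequality. Testing $\cF_{NM}$ on vectors supported on the multiples of $M$ gives $\Phi(NM)\ge M^{\frac1p-\frac12}\Phi(N)$. This proves the first inequality for $p\le2$, and duality gives it for $p>2$.

(3): Apply $\cF_N$ to $(e_k(t)x_k)_k$ and integrate the $p$-th power of the norm over $t$.
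\end{proof}

\begin{lemma}\label{lem:Theta}
Let $M,N$ be dyadic.
\begin{enumerate}[(1)]
\item $\Theta$ is nondecreasing, and $\Theta(NM)\le\Phi(M)\Theta(N)$ if $M\le2N$. In particular $\Theta(2N)\le\sqrt2\,\Theta(N)$.
\item The minimum in \eqref{eq:Theta} is attained with $J\le1+2\log_2\log_2(2N)$.
\item $\Psi(n)\le\Pi(n)\log_2n$ for $n\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), halve the last nontrivial factor, or append the factor $M$.

For (2), take a minimizing factorization with $J$ minimal, and let $P_j=M_1\cdots M_j$. If $M_jM_{j+1}\le2P_{j-1}$, these two factors could be merged by Lemma \ref{lem:Phi}(2). Hence $2P_{j+1}>(2P_{j-1})^2$ for $1\le j<J$, which gives the bound.

For (3), part (1) yields $\Theta(s)\le\sqrt2\,\Phi(\sqrt s)\Theta(\sqrt s)$. Iterate this from $s=\sqrt n$ until $s<2$.
\end{proof}

The next lemma provides extremizers whose Fourier coefficients have prescribed norms.

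\begin{lemma}\label{lem:flat}
Let $d$ be dyadic, $E=\ell^p_d(X)$ and $a_l:=\frac12(1-\frac{|l|}d)_+\Phi(d)d^{-1/2}$. There are trigonometric polynomials $y$ and $y^*$ in the unit balls of $L^p(\T;E)$ and $L^{p'}(\T;E^*)$ with $\|\widehat y(l)\|=\|\widehat{y^*}(l)\|=a_l$ for all $l\in\Z$. Moreover,
\[
a_l\le1,\qquad \sum_la_l=\tfrac12\Phi(d)\sqrt d,\qquad\sum_la_l^2\ge\tfrac18\Phi(d)^2 .
\]
\end{lemma}
\begin{proof}
Choose $x$ in the unit ball of $\ell^p_d(X)$ with $\|\cF_dx\|=\frac12\Phi(d)$. Put $z_k=(\ee^{2\pi\ii kv/d}x_k)_{v=0}^{d-1}\in E$ and
\[
y(t)=\frac1d\sum_{k=0}^{d-1}\kappa_d(t-\tfrac kd)z_k,\qquad \kappa_d=\sum_l(1-\tfrac{|l|}d)_+e_l .
\]
The Fej\'er kernel $\kappa_d$ is nonnegative, has integral $1$, and satisfies $\frac1d\sum_k\kappa_d(t-\frac kd)=1$. By Jensen's inequality, $\|y\|_p^p\le\frac1d\sum_k\|z_k\|^p\le1$. Furthermore,
\[
\widehat y(l)=(1-\tfrac{|l|}d)_+\,d^{-1/2}\big((\cF_dx)_{l-v}\big)_v ,
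\]
with indices modulo $d$, and this has norm $a_l$. The same construction for $(p',X^*)$ gives $y^*$. The last inequality follows from Cauchy--Schwarz.
\end{proof}

\subsection{Fourier decompositions}
Let $D_I$ be the Fourier projection onto an interval $I\subseteq\Z$. Consider the following conditions. They are required for all finite families $\mathcal I$ of disjoint intervals and all $X$-valued trigonometric polynomials $f$ with spectrum in their union:
\begin{align}
\|f\|_p&\le C(\#\mathcal I)^{\gamma_0}\Big(\sum_{I\in\mathcal I}\|D_If\|_p^{q_0}\Big)^{1/q_0},\label{eq:upper}\\
\Big(\sum_{I\in\mathcal I}\|D_If\|_p^{q_1}\Big)^{1/q_1}&\le C(\#\mathcal I)^{\gamma_1}\|f\|_p.\label{eq:lower}
\end{align}
These are the hypotheses of \cite[Theorem 3.1]{DLV}. For $\gamma_0=\gamma_1=0$ they are those of \eqref{eq:DLV}. Put $\alpha_0=\frac1{q_0}+\gamma_0-\frac12$ and $\alpha_1=\frac12-\frac1{q_1}+\gamma_1$.

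\begin{proposition}\label{prop:decomp}
Condition \eqref{eq:upper} implies $\Phi(s)\le Cs^{\alpha_0}$, and \eqref{eq:lower} implies $\Phi(s)\le Cs^{\alpha_1}$.
\end{proposition}
\begin{proof}
Let $G_l$, $|l|<d$, be $X$-valued trigonometric polynomials. Apply the hypothesis to $f_L=\sum_le_{lL}G_l$, whose summands have spectra in disjoint intervals for large $L$. As $L\to\infty$,
\[
\|f_L\|_p\to\Big\|\sum_le_l(s)G_l(t)\Big\|_{L^p(\T^2;X)}.
\]
By density, the hypothesis with $\mathcal I$ consisting of singletons therefore holds for coefficients in $L^p(\T;X)$. In particular it holds for coefficients in the subspace $E=\ell^p_d(X)$.

Take $y,y^*$ from Lemma \ref{lem:flat}. Condition \eqref{eq:lower}, applied to $y$, gives $\sum_la_l\le C(2d)^{1-1/q_1+\gamma_1}$. Under \eqref{eq:upper}, pair $y^*$ with $\sum_le_lG_l$ and take the supremum over unit vectors $G_l\in E$. This gives $\sum_la_l\le C(2d)^{1/q_0+\gamma_0}$. Now use $\sum_la_l=\frac12\Phi(d)\sqrt d$.
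\end{proof}

\section{Main Results on Banach Spaces}\label{sec:main}

\subsection{Statement of the results}
The three theorems below contain Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:upper}
Let $p\in(1,\infty)$ and let $T\in\cL(X)$ be strongly Kreiss bounded with constant $K$. There are $C,\beta>0$, depending only on $K$, such that
\[
\|T^n\|\le C\,\Psi(n)(\log(n+2))^\beta,\qquad n\ge1 .
\]
\end{theorem}

\begin{theorem}\label{thm:optimal}
For every Banach space $X$ there are a Banach space $Y$ with $\Phi_Y=\Phi_X$, a strongly Kreiss bounded $T\in\cL(Y)$ and $c>0$ such that $\|T^n\|\ge c\,\Psi_X(n)$ for all $n\ge1$.
\end{theorem}

For $K>1$, let $\Gamma(n)$ be the supremum of $\|T^n\|$ over all strongly Kreiss bounded $T$ on $L^p(\T;X)$ with constant $K$. The space $L^p(\T;X)$ is isometric to its own countable $\ell^p$-sum. By taking a direct sum, we see that a single such $T$ satisfies $\|T^n\|=\Gamma(n)$ for all $n$.

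\begin{theorem}\label{thm:Bochner}
Let $p\in(1,\infty)$ and $K>1$. There are $c,\beta>0$, depending only on $K$, such that for all $\tau_j\ge0$ with $\sum_{j\ge1}2^j\tau_j\le1$,
\[
\Gamma(n)\ge c\,(\log(n+2))^{-\beta}\prod_{j\ge1}\Phi(n^{\tau_j})^2,\qquad n\ge1.
\]
In particular, $\Gamma(n)\ge c\,(\log(n+2))^{-\beta}\,\Pi(n)^{1/2}$.
\end{theorem}

The last assertion is the case $\tau_j=4^{-j}$, because $\Phi$ is nondecreasing. With Lemma \ref{lem:Theta}(3) it gives Theorem \ref{thm:intro}(3). We first derive some consequences.

\begin{corollary}[Fourier decompositions]\label{cor:DLV}
Let $T\in\cL(X)$ be strongly Kreiss bounded. If $X$ satisfies \eqref{eq:upper}, then $\|T^n\|=O(n^{\alpha_0}(\log n)^\beta)$ for some $\beta$. If $X$ satisfies \eqref{eq:lower}, the same holds with $\alpha_1$.
\end{corollary}
\begin{proof}
If $\Phi(s)\le Cs^\alpha$, then $\Pi(n)\le C^{2\log_2\log_2n}n^\alpha$. Apply Proposition \ref{prop:decomp}, Lemma \ref{lem:Theta}(3) and Theorem \ref{thm:upper}.
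\end{proof}
For comparison, \cite[Theorem 3.1]{DLV} assumes both conditions and has the exponent $\frac12(\alpha_0+\alpha_1)$.

\begin{corollary}[Hilbert spaces]\label{cor:Hilbert}
Let $K>1$. If $X$ is isomorphic to a Hilbert space, every strongly Kreiss bounded $T$ on $L^2(\T;X)$ satisfies $\|T^n\|=O((\log n)^\beta)$ for some $\beta$. Otherwise there is such a $T$, with constant $K$, for which
\[
\lim_{n\to\infty}\frac{\|T^n\|}{(\log n)^\beta}=\infty\qquad\text{for every }\beta>0.
\]
\end{corollary}
\begin{proof}
In the first case $\Phi_X$ is bounded and Theorem \ref{thm:upper} applies; this case is \cite[Theorem 4.5]{CCEL}. Conversely, if $\Phi_X$ is bounded, then $\|\sum e_kx_k\|_{L^2(\T;X)}\le C(\sum\|x_k\|^2)^{1/2}$ by Lemma \ref{lem:Phi}(3). By Kwapie\'n's theorem \cite{Kwa}, $X$ is then isomorphic to a Hilbert space. So in the second case $\Phi_X(s)\to\infty$, and hence $\log\Pi(n)/\log\log n\to\infty$. Apply Theorem \ref{thm:Bochner}.
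\end{proof}

\begin{corollary}[Exact asymptotics]\label{cor:asymp}
Let $\Phi$ be unbounded. Suppose that $\log\Phi(n)=o(\log\Pi(n))$, or that $\alpha:=\lim_{s\to\infty}\frac{\log\Phi(s)}{\log s}>0$. Then
\[
\log\Gamma(n)\sim\log\Psi(n)\sim\log\Pi(n).
\]
\end{corollary}
\begin{proof}
The limit $\alpha$ exists by submultiplicativity. Powers of $\log n$ are negligible because $\Phi$ is unbounded. By Theorem \ref{thm:upper} and Lemma \ref{lem:Theta}(3), it suffices to show $\log\Gamma\ge(1-o(1))\log\Pi$. If $\alpha>0$, then $\log\Pi(n)\sim\alpha\log n$ and we take $\tau_1=\frac12$.

In the other case fix $m\ge1$, and let $k_j=j+\lceil j/m\rceil+m$ and $\tau_j=2^{-k_j}$. Then $\sum_j2^j\tau_j=m2^{-m}\le1$. The integers $\ge2$ not of the form $k_j$ are $2,\dots,m+1$ and those which directly follow a run of $m$ consecutive $k_j$. Since $\Phi$ is nondecreasing,
\[
\tfrac12\log\Pi(n)\le m\log\Phi(n)+(1+\tfrac1m)\sum_j\log\Phi(n^{\tau_j}).
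\]
Apply Theorem \ref{thm:Bochner}, let $n\to\infty$, and then let $m\to\infty$.
\end{proof}

\subsection{Preparatory lemmas}
For integers $a\ge0$ and $N\ge1$, let $\cW(a,N)$ be the set of $w\colon\Z\to\C$ which vanish outside $(a,a+N)$ and satisfy $|w(m+1)-w(m)|\le1/N$ for all $m$. Such a $w$ satisfies $|w|\le\frac12$ and
\begin{equation}\label{eq:kernel}
\Big\|\sum_mw(m)e_m\Big\|_{L^1(\T)}\le2 .
\end{equation}
Indeed, $k=\sum w(m)e_m$ has $\|k\|_2\le\frac12\sqrt N$ and $\|(1-e_1)k\|_2\le N^{-1/2}$. Now use Cauchy--Schwarz separately on $|t|\le1/N$ and on $1/N<|t|\le\frac12$, where $|1-e_1(t)|\ge4|t|$.

Given a sequence $(x_m)_{m\ge0}$ in $X$ and $w$ supported in $[0,\infty)$, we write
\[
[w]:=\Big\|\sum_mw(m)e_mx_m\Big\|_{L^p(\T;X)} .
\]
This seminorm does not change if $w(m)$ is multiplied by $\ee^{\ii\xi m}$, $\xi\in\mathbb R$. By \eqref{eq:kernel}, $[\mu w]\le2[w]$ for $\mu\in\cW(a,N)$.

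\begin{lemma}\label{lem:split}
Let $w\in\cW(0,MN)$ and $v_k(m):=w(m)(1-|\frac mN-k|)_+$ for $0\le k\le M$. Then $\frac13v_k\in\cW(a_k,2N)$ for some $a_k\le MN$, and
\[
[w]\le4\int_\T\Big[\sum_{k=0}^Me_k(s)v_k\Big]\dd s .
\]
\end{lemma}
\begin{proof}
The first claim holds with $a_k=(k-1)_+N$. Let $\sigma(\xi)=(\frac{\sin\pi\xi}{\pi\xi})^2$. Poisson summation gives
\[
\sum_ke_k(s)v_k(m)=w(m)\sum_{\nu\in\Z}\sigma(s+\nu)\,\ee^{2\pi\ii(s+\nu)m/N},\qquad\sum_{\nu\in\Z}\sigma(s+\nu)=1 .
\]
For $|s|\le\frac14$ the seminorm of the left-hand side is therefore at least
\[
(2\sigma(s)-1)[w]\ge(16\pi^{-2}-1)[w]\ge\tfrac12[w].\qedhere
\]
\end{proof}

Now let $T$ satisfy \eqref{eq:SK} and take $x_m=T^mx$ with $\|x\|\le1$. Let $A(N)$ be the supremum of $[w]$ over all such $x$ and all $w\in\cW(0,N)$. The next lemma is a smooth version of the key step in \cite{CCEL,AC,DLV}.

\begin{lemma}\label{lem:transport}
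If $a\le N^2$ and $v\in\cW(a,N)$, then $[v]\le10KA(8N)$.
\end{lemma}
\begin{proof}
If $a\le7N$, then $\frac18v\in\cW(0,8N)$. Otherwise let $R=a-3N$ and let $\xi$ be a Poisson variable with mean $R$. Put
\[
w_0(u)=\tfrac1{8N}\min(u,8N-u)_+,\qquad h(m)=\mathbb E\,w_0(m-\xi).
\]
Then $\sum_m h(m)e_mT^mx=\ee^{-R}\ee^{Re_1T}\sum_m w_0(m)e_mT^mx$. So $[h]\le K[w_0]\le KA(8N)$.

The function $h$ is $\frac1{8N}$-Lipschitz. Since $\mathbb E|\xi-R|\le\sqrt R\le N$, we have $h(m)\ge w_0(m-R)-\frac18\ge\frac14$ on $[a,a+N]$. Hence $\mu=v/h$, extended by zero, has increments at most $\frac4N+\frac1N$. Thus $\frac15\mu\in\cW(a,N)$ and $[v]=[\mu h]\le10[h]$.
\end{proof}

The lower bounds rest on the following algebraic fact.

\begin{lemma}\label{lem:chain}
Let $Z_0,\dots,Z_m$ be Banach spaces, $U_i\in\cL(Z_i)$, $B_i\in\cL(Z_{i-1},Z_i)$ and $1\le J\le m$. There is a block lower triangular operator $T$ on $Z_0\oplus\dots\oplus Z_m$ such that, for every entire function $F$, one has $F(T)_{ii}=F(U_i)$ and, for $j<i$,
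\[
F(T)_{ij}=\sigma_k\,B_i\cdots B_{k+1}\big(F(U_k)B_k-B_kF(U_{k-1})\big)B_{k-1}\cdots B_{j+1}.
\]
Here $k$ is the element of $\{j+1,\dots,i\}$ closest to $J$, with $\sigma_k=1$ if $k\le J$ and $\sigma_k=-1$ if $k>J$.
\end{lemma}
\begin{proof}
Call this matrix $G(F)$. It is linear in $F$ and $G(1)=I$. So it suffices to prove $G(F)G(H)=G(FH)$ and to let $T$ be the image of the identity function.

Fix $j<i$. We omit the $B$'s, whose positions are determined, and write $F_h=F(U_h)$. For $j\le h<k$ we have $G(F)_{ih}=\sigma_k(F_k-F_{k-1})$. In this range the entries $G(H)_{hj}$ are $H_j,H_{j+1}-H_j,\dots,H_{k-1}-H_{k-2}$, with sum $H_{k-1}$. For $k\le h\le i$ we have $G(H)_{hj}=\sigma_k(H_k-H_{k-1})$. In this range the entries $G(F)_{ih}$ are $F_k-F_{k+1},\dots,F_{i-1}-F_i,F_i$, with sum $F_k$. Therefore
\begin{align*}
\sum_hG(F)_{ih}G(H)_{hj}&=\sigma_k\big((F_k-F_{k-1})H_{k-1}+F_k(H_k-H_{k-1})\big)\\
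&=G(FH)_{ij}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
Let $M\le2N$ be dyadic and $w\in\cW(0,128NM)$. Apply Lemma \ref{lem:split} with $(16M,8N)$ in place of $(M,N)$. Since $a_k\le128MN\le(16N)^2$, Lemma \ref{lem:transport} gives $[v_k]\le30KA(128N)$. There are at most $32M$ pieces $v_k$. By H\"older's inequality and Lemma \ref{lem:Phi}(3), applied in $L^p(\T;X)$,
\[
[w]\le4\,\Phi(32M)\sqrt{32M}\max_k[v_k].
\]
As $\Phi(32M)\le\sqrt{32}\,\Phi(M)$, we obtain
\[
A(128NM)\le3840K\,\Phi(M)\sqrt M\,A(128N).
\]
Cauchy's estimate gives $\|T^m\|\le K\,m!\,(\ee/m)^m$, so $A(128)\le CK$. Iterating along the factorization in Lemma \ref{lem:Theta}(2) yields
\begin{equation}\label{eq:A}
A(128N)\le C(\log(N+2))^\beta\sqrt N\,\Theta(N),
\end{equation}
with $C,\beta$ depending only on $K$. By Lemma \ref{lem:Phi}(1), the same bound holds for the quantity $A^*$ associated with $T^*$ and $p'$.

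By Cauchy's estimate we may assume $n\ge256$. Put $N=\dy{\sqrt n}$ and $L=16N$, so that $L\le n\le L^2$. Let $v(m)=\frac1L\min(m,L-m)_+$ and $u(m)=v(n-m)$. Then $v\in\cW(0,L)$, $u\in\cW(n-L,L)$ and $\sum v(m)^2\ge L/32$. For unit vectors $x\in X$ and $x^*\in X^*$,
\[
\sum_mv(m)^2\,\langle T^nx,x^*\rangle=\int_\T\Big\langle\sum_mu(m)e_mT^mx,\sum_kv(k)e_kT^{*k}x^*\Big\rangle e_{-n}\dd t .
\]
H\"older's inequality and Lemma \ref{lem:transport} give
\begin{equation}\label{eq:final}
\|T^n\|\le CKN^{-1}A(128N)A^*(128N).
\end{equation}
Inserting \eqref{eq:A} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:optimal}}
Here $p=2$, and constants may depend on $X$. If $\Phi(N)=\sqrt N$ for all dyadic $N$, take $Y=X\oplus_2\ell^1(\Z)$. By \cite[Proposition 1.2]{AC}, $\ell^1(\Z)$ carries a strongly Kreiss bounded $V$ with $\|V^n\|\ge c\sqrt n\ge c\Psi(n)$.

So assume that $\Phi(M)^2=M^\gamma$ for some dyadic $M\ge2$ and some $\gamma<1$. Define the nonincreasing function $\varrho(s):=\Theta(1/s)^2$ on $(0,1]$. By Lemma \ref{lem:Theta}(1),
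\begin{equation}\label{eq:rho1}
\varrho(s/\lambda)\le C\lambda^\gamma\varrho(s)\quad(\lambda\ge1),\qquad\text{hence}\qquad\int_0^s\varrho\le Cs\varrho(s).
\end{equation}
Moreover, for dyadic $N$ and integers $j\ge0$,
\begin{equation}\label{eq:rho2}
\min\{\varrho(s/N),\varrho(2^{-j})\}\le\Phi(N)^2\varrho(s),\qquad0<s\le2^{-j/2}.
\end{equation}
This is clear for $s\le2^{-j}$. Otherwise $P=\dy{1/s}$ satisfies $P\le2^j\le2P^2$. Then $\min\{NP,2^j\}=PM'$ with $M'\le\min\{N,2P\}$, and Lemma \ref{lem:Theta}(1) applies.

\medskip\noindent\emph{Step 1: The space.}
Let $w^\dn$ denote the decreasing rearrangement of $|w|$. Let $\cV_j$ be the set of measurable $w\colon\T\to[0,\varrho(2^{-j})]$ such that $(\mathbf 1_Iw)^\dn\le\varrho$ for every arc $I$ of length $2^{-j/2}$. Put
\[
\|F\|_{(j)}^2:=\sup_{w\in\cV_j}\int_\T|F|^2w .
\]
These norms are translation invariant and monotone in $|F|$. Since $\varrho(s/2)\le2\varrho(s)$,
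\[
\|F\|_{(0)}=\|F\|_2,\qquad\|F\|_{(j)}\le\|F\|_{(j+1)}\le\sqrt2\,\|F\|_{(j)}.
\]
Let $w_0,\dots,w_{N-1}\in\cV_j$ and $w=\max_lw_l$. Then $(\mathbf 1_Iw)^\dn(s)$ is bounded by the left-hand side of \eqref{eq:rho2}, so $\Phi(N)^{-2}w\in\cV_j$. For functions $F_0,\dots,F_{N-1}$, Parseval's identity gives
\[
\sum_l\int|(\cF_NF)_l|^2w_l\le\sum_k\int|F_k|^2w\le\Phi(N)^2\sum_k\|F_k\|_{(j)}^2 .
\]
Thus $\cF_N$ has norm at most $\Phi(N)$ with respect to each norm $\|\cdot\|_{(j)}$.

For $j\ge0$, let $\chi_j$ be the tent function with value $1$ at $2^j-1$ and support $[2^{j-1}-1,2^{j+1}-1]$. Then $\sum_j\chi_j=1$ on the nonnegative integers. Let $\Delta_j$ be the Fourier multiplier with symbol $\chi_j$. By \eqref{eq:kernel}, the $\Delta_j$ are uniformly bounded for all norms $\|\cdot\|_{(k)}$. Let $\cB$ be the Banach space of all $F\in L^2(\T)$ with spectrum in $[0,\infty)$ and
\[
\|F\|_\cB^2:=\sum_{j\ge0}\|\Delta_jF\|_{(j)}^2<\infty .
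\]
It is a subspace of an $\ell^2$-sum of the spaces above. Hence $\Phi_{\cB^*}=\Phi_\cB\le\Phi_X$.

\medskip\noindent\emph{Step 2: An embedding.}
Consider the Lorentz norm
\[
\|F\|_\Lambda^2:=\int_0^1(F^\dn)^2\varrho=\sup_{w\geq 0,\ w^\dn\le\varrho}\int_\T|F|^2w .
\]
We claim that
\begin{equation}\label{eq:embed}
\|F\|_2\le\|F\|_\Lambda\le C\|F\|_\cB .
\end{equation}
Let $I_j$ be the support of $\chi_j$, and let $u_j$ be functions with $\sum|u_j|^2\le1$. By the Littlewood--Paley theorem \cite[Chapter XV]{Zyg}, the map $h\mapsto\sum_jD_{I_j}(u_jh)$ is bounded on $L^q(\T)$ for all $1<q<\infty$, uniformly in $(u_j)$. By \eqref{eq:rho1}, the Boyd indices of $\Lambda$ lie in $[2,\frac2{1-\gamma}]$. So this map is uniformly bounded on $\Lambda$ by Boyd's interpolation theorem \cite[Theorem 2.b.11]{LT}. Taking $h=(\sum|\Delta_jF|^2)^{1/2}$ and $u_j=\Delta_jF/h$, we get
\[
\|F\|_\Lambda^2\le C\|h\|_\Lambda^2\le C\sum_j\|\Delta_jF\|_\Lambda^2 .
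\]
It remains to show that $G=\Delta_jF$ satisfies $\|G\|_\Lambda\le C\|G\|_{(j)}$. Write $G=k*G$ with an even de la Vall\'ee Poussin kernel $k$ such that $\|k\|_1\le3$ and $\|k\|_\infty\le C2^j$. If $w^\dn\le\varrho$, then $\int|G|^2w\le3\int|G|^2w'$, where $w'=|k|*w$. By \eqref{eq:rho1},
\[
(w')^\dn(s)\le\frac3s\int_0^s\varrho\le C\varrho(s),\qquad w'\le C2^j\int_0^{2^{-j}}\varrho+3\varrho(2^{-j})\le C\varrho(2^{-j}).
\]
Hence $w'/C\in\cV_j$, and \eqref{eq:embed} follows.

\medskip\noindent\emph{Step 3: The shift $SF=e_1F$ is strongly Kreiss bounded on $\cB$.}
First note the following. If $g'$ is a polynomial with spectrum in $[0,2^{j-2}]$ and $|g'|\le1$, then $\Delta_j(g'F)=\Delta_j(g'\sum_{i=j-2}^{j+1}\Delta_iF)$, with terms $i<0$ omitted. So
\begin{equation}\label{eq:near}
\|\Delta_j(g'F)\|_{(j)}\le C\sum_{i=j-2}^{j+1}\|\Delta_iF\|_{(i)}.
\end{equation}
In particular $S$ is bounded. Let $R=|z|>0$ and $g=\ee^{ze_1-R}$. The numbers $|\widehat g(k)|$ form the Poisson distribution with mean and variance $R$. We estimate $b_j:=\|\Delta_j(gF)\|_{(j)}$ in three ranges.
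\begin{itemize}
\item Let $2^j\le R/4$. Only the $\widehat g(k)$ with $k<R/2$ contribute, and their total mass is at most $4/R$ by Chebyshev's inequality. Hence $b_j\le C2^{j/2}R^{-1}\|F\|_2$.
\item Let $R/4<2^j<8R$, which happens for at most five $j$. For a suitable $t_0$ we have $|g(t)|\le\exp(-2^j\operatorname{dist}(t,t_0)^2)$. Cover $\T$ by consecutive arcs $I$ of length $2^{-j/2}$. Then
\[b_j^2\le C\|gF\|_{(j)}^2\le C\sum_I\sup_I|g|^2\,\|F\|_\Lambda^2\le C\|F\|_\Lambda^2 .\]
\item Let $2^j\ge8R$. The part $g'$ of $g$ with $k\le2^{j-2}$ obeys \eqref{eq:near}. The other coefficients have total mass at most $2^{3-j}$ by Chebyshev's inequality. They contribute at most $C2^{-j/2}\|F\|_2$ to $b_j$.
\end{itemize}
Summing the squares and using \eqref{eq:embed}, we obtain $\|\ee^{zS}\|\le C\ee^{|z|}$.

\medskip\noindent\emph{Step 4: The operator.}
Let $n\ge64$ and $\zeta=\ee^{\pi\ii/n}$. Define $B\colon\cB\to\cB^*$ by
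\[
\langle G,BF\rangle=\Psi(n)\int_\T FG\,e_{-n}\dd t ,
\]
so that $BS=S^*B$. Let $T_n\in\cL(\cB\oplus_2\cB^*)$ be given by Lemma \ref{lem:chain} with $m=J=1$, $U_0=S$, $U_1=\zeta S^*$ and $B_1=B$. The off-diagonal block of $\ee^{zT_n}$ is the bilinear form
\[
\Psi(n)\int_\T\big(\ee^{z\zeta e_1}-\ee^{ze_1}\big)FG\,e_{-n}\dd t .
\]
Divide $\T$ into $N=\frac14\dy{\sqrt n}$ equal arcs $I$. Then $\Psi(n)\le4\varrho(1/N)$ and $\varrho(1/N)\int_I|FG|\le\|F\|_\Lambda\|G\|_\Lambda$. With $\delta=2\pi/N$ we have $|\zeta-1|\le\delta^2/100$. Lemma \ref{lem:sum}, applied separately to the even and the odd arcs, gives
\[
\sum_I\sup_I|\ee^{z\zeta e_1}-\ee^{ze_1}|\le6\ee^{|z|}.
\]
So the form is bounded by $24\ee^{|z|}\|F\|_\Lambda\|G\|_\Lambda$. By \eqref{eq:embed} and Step 3, the $T_n$ satisfy \eqref{eq:SK} with a common constant.

The off-diagonal block of $T_n^n$ is the form $-2\Psi(n)\int FG$. Testing on $F=G=1$ shows $\|T_n^n\|\ge2\Psi(n)$. Now take $Y=X\oplus_2\ell^2(\cB\oplus_2\cB^*)$ and $T=I\oplus\bigoplus_{n\ge64}T_n$.\qed

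\subsection{Proof of Theorem \ref{thm:Bochner}}
Let $\kappa=\frac{K-1}{K+2}$. We show that for dyadic $d_1,\dots,d_J$,
\begin{equation}\label{eq:tree}
n\ge\prod_{k=1}^J(2^{11}d_k)^{2^{J-k+1}}\quad\Longrightarrow\quad\Gamma(n)\ge\prod_{k=1}^J\Big(\frac\kappa4\,\Phi(d_k)\Big)^2 .
\end{equation}
This implies the theorem. Indeed, list the indices $j$ with $n^{\tau_j}\ge2^{11}$ in decreasing order, and take the numbers $2^{-11}\dy{n^{\tau_j}}$ as $d_1,\dots,d_J$. (If there are none, use $\Gamma\ge1$.) At most $\log_2\log_2n$ indices have $n^{\tau_j}\ge2$. Each of them, listed or not, costs only a constant factor.

\medskip\noindent\emph{Step 1: The frequencies.}
Put $\delta_0=1$ and $\delta_k=\delta_{k-1}^2/(100d_k)$. Then $\zeta=\ee^{\pi\ii/n}$ satisfies $|\zeta-1|\le\delta_J^2/100$. For $0\le k\le J$ let
\[
\Omega_k=\{\nu\in\Z^k:|\nu_h|<d_h\text{ for all }h\},\qquad\theta(\nu)=\sum_{h=1}^k\nu_h\delta_h\in(-1,1).
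\]
Since $\sum_{g>h}2d_g\delta_g\le\delta_h/2$, the numbers $\theta(\nu)$, $\nu\in\Omega_k$, are $\delta_k$-separated.

Let $E_k=L^p(\T;\ell^p_{d_k}(X))$ and $R_kf=f(\cdot+\frac{\delta_k}{2\pi})$. Let $y_k,y_k^*,a_{k,l}$ be given by Lemma \ref{lem:flat} for $d=d_k$. Bernstein's inequality holds for vector-valued polynomials, by M.~Riesz's interpolation formula. It gives
\begin{equation}\label{eq:Bernstein}
\|(R_k-I)^my_k\|,\ \|(R_k^*-I)^my_k^*\|\le(d_k\delta_k)^m=(\delta_{k-1}^2/100)^m,\qquad m\ge0 .
\end{equation}
For $|l|<d_k$ choose a functional $\varphi_{k,l}(f)=\langle\widehat f(l),\xi^*\rangle$ and a vector $\psi_{k,l}=e_l\xi$, both of norm at most $1$, such that
\[
\varphi_{k,l}(y_k)=a_{k,l},\qquad\langle\psi_{k,l},y_k^*\rangle=\tfrac12a_{k,l}.
\]
They are eigenvectors of $R_k^*$ and $R_k$ for the eigenvalue $\ee^{\ii l\delta_k}$.

\medskip\noindent\emph{Step 2: The operator.}
On $W_k=\ell^p(\Omega_{k-1};E_k)$ consider the isometry $(S_kf)_\nu=\ee^{\ii\theta(\nu)}R_kf_\nu$. Define $P_k\colon W_k\to W_{k+1}$, $H\colon W_J\to W_J$ and $Q_k\colon W_{k+1}\to W_k$ by
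\begin{align*}
(P_kf)_{(\nu,l)}&=\varphi_{k,l}(f_\nu)\,y_{k+1},\\
(Hf)_\nu&=\sum_l\ee^{-\ii n\theta(\nu,l)}\varphi_{J,l}(f_\nu)\,\psi_{J,l},\\
(Q_kf)_\nu&=\sum_l\langle f_{(\nu,l)},y_{k+1}^*\rangle\,\psi_{k,l}.
\end{align*}
Apply Lemma \ref{lem:chain}, with $m=2J-1$, to the chain
\[
W_1\xrightarrow{P_1}\cdots\xrightarrow{P_{J-1}}W_J\xrightarrow{\ H\ }W_J\xrightarrow{Q_{J-1}}\cdots\xrightarrow{Q_1}W_1
\]
and the isometries $S_1,\dots,S_J,\zeta S_J,\dots,\zeta S_1$. The $\ell^p$-sum of these spaces is isometric to $L^p(\T;X)$.

For $j\le k$, $\nu\in\Omega_k$ and $f\in W_j$, put
\[
c_\nu(f)=\varphi_{j,\nu_j}(f_{(\nu_1,\dots,\nu_{j-1})})\prod_{h=j+1}^ka_{h,\nu_h}.
\]
For $i\le k$, let $u_\nu\in W_i$ have the single nonzero coordinate $\psi_{i,\nu_i}\prod_{h=i+1}^k\frac12a_{h,\nu_h}$, in position $(\nu_1,\dots,\nu_{i-1})$. Then $|c_\nu(f)|\le\|f\|$ and $\|u_\nu\|\le1$. Write $\lambda_\nu=\ee^{\ii\theta(\nu)}$. The off-diagonal blocks of $F(T)$ are of three kinds.
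\begin{itemize}
\item From $W_j$ to $W_{k+1}$ in the first half:
\[f\mapsto\Big(c_\nu(f)\big(F(\lambda_\nu R_{k+1})-F(\lambda_\nu)\big)y_{k+1}\Big)_{\nu\in\Omega_k}.\]
\item From $W_{k+1}$ to $W_i$ in the second half:
\[f\mapsto\sum_{\nu\in\Omega_k}\Big\langle f_\nu,\big(F(\zeta\lambda_\nu R_{k+1}^*)-F(\zeta\lambda_\nu)\big)y_{k+1}^*\Big\rangle u_\nu .\]
\item From $W_j$ in the first half to $W_i$ in the second half:
\[f\mapsto\sum_{\nu\in\Omega_J}\big(F(\zeta\lambda_\nu)-F(\lambda_\nu)\big)\lambda_\nu^{-n}c_\nu(f)\,u_\nu .\]
\end{itemize}
Take $F(\lambda)=\ee^{z\lambda}$. By the triangle inequality, Step 1 and Lemma \ref{lem:sum}, each of these blocks has norm at most $3\ee^{|z|}$. The diagonal blocks have norm at most $\ee^{|z|}$.

Now take $F(\lambda)=\lambda^n$. Since $\zeta^n=-1$, the corner block satisfies
\[
|\langle(T^n)_{m0}\,y_1,y_1^*\rangle|=2\prod_{k=1}^J\Big(\frac12\sum_la_{k,l}^2\Big)\ge\prod_{k=1}^J\frac{\Phi(d_k)^2}{16}.
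\]
Finally, conjugate $T$ by the block diagonal matrix $\operatorname{diag}(\kappa^i)_{i=0}^m$. This multiplies the block $(i,j)$ by $\kappa^{i-j}$. Summing over the diagonals, we see that the new operator satisfies \eqref{eq:SK} with constant $1+\frac{3\kappa}{1-\kappa}=K$. Its corner block proves \eqref{eq:tree}.\qed

\section{Results in Banach function spaces}\label{sec:BFS}
In this section $p=2$. We begin with a UMD space whose growth lies strictly between powers of $\log n$ and powers of $n$.

\begin{example}\label{ex:loglog}
Let $X$ be the $\ell^2$-sum of the spaces $\ell^{q_k}_{2^k}$, $k\ge5$, where $\frac12-\frac1{q_k}=\frac{\log_2k}k$. This is a UMD space, since the $q_k$ lie in a bounded subset of $[2,\infty)$. For $q\ge2$,
\[
\Phi_{\ell^q_m}(N)\le\min(N,m)^{\frac12-\frac1q},
\]
by interpolation between $\ell^2$ and $\ell^\infty$ and by comparison with $\ell^2_m$. For $N=m$, testing on the characters of $\Z/N\Z$ gives equality. As $\frac{\log_2k}k$ decreases, $\Phi_X(2^l)=l$ for $l\ge5$. Corollary \ref{cor:asymp} now gives, for every $K>1$,
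\[
\log\Gamma(n)\sim2\sum_{j\le\log_2\log_2n}\log(2^{-j}\log_2n)\sim\frac{(\log\log n)^2}{\log2}.
\]
\end{example}

Next we show that one cannot always take $Y=L^2(\T;X)$ in Theorem \ref{thm:optimal}. Hence two spaces with the same $\Phi$ can have essentially different growth rates.

\begin{theorem}\label{thm:Lorentz}
There is a Lorentz sequence space $X$ with $\log_2\Psi_X(n)\sim(2+\sqrt2)\sqrt{\log_2n}$ such that every strongly Kreiss bounded $T$ on $L^2(\T;X)$ satisfies $\|T^n\|=O(\Psi_X(n)^{0.99})$.
\end{theorem}
\begin{proof}
Let $\phi(s)=2^{\sqrt{\log_2s}}$. Let $X$ consist of the sequences with
\[
|x|^2:=\sum_{j\ge1}\phi(j)^2x^\dn(j)^2<\infty .
\]
Since $\phi(Mj)\le\phi(M)\phi(j)\le CM^{1/4}\phi(j)$, Hardy's inequality shows that replacing $x^\dn(j)$ by $\frac1j\sum_{i\le j}x^\dn(i)$ gives an equivalent norm. We equip $X$ with this norm.

\medskip\noindent\emph{Step 1: The Fourier norms.}
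For orthonormal scalar functions $h_1,\dots,h_M$ and $x_1,\dots,x_M\in X$, we claim that
\begin{equation}\label{eq:Lor}
\int\Big|\sum_ih_ix_i\Big|^2\le\sum_i\sum_j\phi(Mj)^2x_i^\dn(j)^2 .
\end{equation}
We may assume that the $x_i$ are finitely supported. Choose permutations $\pi_i$ with $|x_i(j)|=x_i^\dn(\pi_i(j))$, and let $\pi=\min_i\pi_i$. At most $Mr$ indices $j$ have $\pi(j)\le r$. Hence $|x|^2\le\sum_j\phi(M\pi(j))^2|x(j)|^2$ for every $x$. Orthogonality now gives \eqref{eq:Lor}.

Thus $\Phi\le C\phi$. Testing $\cF_N$ on the unit vectors gives $\Phi\ge C^{-1}\phi$. Put $c=1+\sqrt2=\sum_{j\ge1}2^{-j/2}$. Then
\begin{equation}\label{eq:ThetaLor}
\log_2\Theta(2^l)\sim c\sqrt l .
\end{equation}
The upper bound is Lemma \ref{lem:Theta}(3). For the lower bound, take the factorization in Lemma \ref{lem:Theta}(2). Then sum the inequality $\sqrt{b-a}\ge c(\sqrt b-\sqrt a)$, valid for $a\le b\le2a$, over consecutive values $a,b$ of $\log_2(2M_1\cdots M_j)$. This proves the formula for $\Psi_X$.

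\medskip\noindent\emph{Step 2: An improved estimate for $A$.}
Let $T$ be strongly Kreiss bounded on $L^2(\T;X)$. By \eqref{eq:A} and \eqref{eq:ThetaLor}, both $A(2^l)$ and $A^*(2^l)$ are at most $2^{l/2+(c+o(1))\sqrt l}$. Let $[\,\cdot\,]_H\le[\,\cdot\,]$ be the seminorm obtained by regarding the orbit as a sequence in $H=L^2(\T;\ell^2)$.

Let $w\in\cW(0,2^{12k})$. Apply Lemma \ref{lem:split} in $H$ with $M=N=2^{6k}$. Orthogonality and Lemma \ref{lem:transport} give
\[
[w]_H\le C2^{3k}A(2^{6k+4})\le2^{6k+(c\sqrt6+o(1))\sqrt k}.
\]
Next apply Lemma \ref{lem:split} in $L^2(\T;X)$ with $M=2^{4k}$ and $N=2^{8k}$. The pieces satisfy $\sum_i[v_i]_H^2\le[w]_H^2$ by Parseval's identity, and $[v_i]\le CA(2^{8k+4})$ by Lemma \ref{lem:transport}. Let $m=2^k$. Since $\phi(2Mj)/\phi(j)$ decreases in $j$,
\[
\phi(2Mj)\le\phi(2Mm)\big(1+\phi(j)/\phi(m)\big).
\]
Hence \eqref{eq:Lor} and Fubini's theorem yield
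\[
[w]\le C\phi(2Mm)\Big([w]_H+\frac{\sqrt M\,A(2^{8k+4})}{\phi(m)}\Big)\le2^{6k+(\sqrt5+c\sqrt6+o(1))\sqrt k},
\]
where we used $c\sqrt8-1<c\sqrt6$.

Given $n$, take the least $k$ with $2^{12k}\ge128\dy{\sqrt n}$. Then $A(128\dy{\sqrt n})\le2^{12}A(2^{12k})$, and \eqref{eq:final} gives
\[
\limsup_{n\to\infty}\frac{\log\|T^n\|}{\log\Psi_X(n)}\le\frac{\sqrt5+c\sqrt6+c\sqrt{12}}{2c\sqrt{12}}<0.988 .\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}
Theorems \ref{thm:Bochner} and \ref{thm:Lorentz} leave the following gap.
\begin{problem}
Find the largest $\eta$ such that $\Gamma(n)\ge\Psi_X(n)^{\eta-o(1)}$ for $p=2$ and every $X$ not isomorphic to a Hilbert space. We know that $\frac12\le\eta<0.99$.
\end{problem}
Corollary \ref{cor:Hilbert} concerns operators on $L^2(\T;X)$. On $X$ itself there may be too few operators for our constructions.
\begin{problem}
Is there a Banach space, not isomorphic to a Hilbert space, on which every strongly Kreiss bounded operator grows at most like a power of $\log n$?
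\end{problem}

\appendix
\section{Technical estimate}
\begin{lemma}\label{lem:sum}
Let $\mathcal S\subseteq\mathbb R$ be $\delta$-separated modulo $2\pi$, and put $\varepsilon=\delta^2/100$. Let $R$ be a contraction on a Banach space, and suppose that $\|(R-I)^my\|\le\varepsilon^m$ for all $m\ge0$. Then
\[
\sum_{\theta\in\mathcal S}\big\|\exp(z\ee^{\ii\theta}R)y-\exp(z\ee^{\ii\theta})y\big\|\le3\ee^{|z|},\qquad z\in\C .
\]
\end{lemma}
\begin{proof}
Write $z\ee^{\ii\theta}=r\ee^{\ii\phi}$ with $|\phi|\le\pi$. At most one term has $|\phi|<\delta/2$, and it is at most $2\ee^r$. For the other terms we have $\varepsilon\le\phi^2/25$ and $\cos\phi\le1-\phi^2/5$. Expanding in powers of $R-I$, we bound such a term by
\[
\ee^{r\cos\phi}(\ee^{r\varepsilon}-1)\le\varepsilon r\,\ee^{r(\cos\phi+\varepsilon)}\le\ee^r\,\varepsilon r\,\ee^{-4r\phi^2/25}\le3\varepsilon\,\ee^r\phi^{-2}.
\]
By separation, $\sum\phi^{-2}\le2\delta^{-2}\sum_{k\ge0}(k+\frac12)^{-2}=\pi^2\delta^{-2}$. So these terms sum to at most $\frac{3\pi^2}{100}\ee^r\le\ee^r$.
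\end{proof}

\end{document}
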